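\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{A pigeonhole proof of undecidability in the Ramsey theory of polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhangi, Jackson, and Mance showed that partition regularity of polynomial equations over a computable integral domain is $\Pi_2^0$-complete, and is $\Sigma_1^0$-complete for a fixed number of cells, under suitable forms of Hilbert's tenth problem for the field of fractions. They proved the same for density regularity. We give a short, self-contained proof of these theorems under the same hypotheses. It uses no form of the theorems of van der Waerden, Rado, or Szemer\'edi, no ultrafilters, and no tilings. The main observation is that $(z_1-z_2)z_3/z_4$ takes every nonzero value on every set of positive multiplicative density, so that one substitution treats partitions and multiplicative density together.
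\end{abstract}

\section{Introduction}
A polynomial equation over an integral domain $R$ is \textbf{partition regular} if, however $R\setminus\{0\}$ is divided into finitely many cells, one of the cells contains a solution. Schur \cite{Schur} proved that $x+y=z$ has this property over $\Z$, and Rado \cite{Rado} found a criterion that decides the property for every linear system. Density Ramsey theory asks for a solution in every set of positive density, where density may be measured additively or multiplicatively.

Farhangi, Jackson, and Mance \cite{FJM} showed that Hilbert's tenth problem for the field of fractions $K$ obstructs any computable criterion for general polynomials. They have two main theorems. The first \cite[Theorem 4.1]{FJM} says that if solvability in $K$ is $\Sigma_1^0$-complete, then so is regularity for a fixed number of cells or a fixed density. The second \cite[Theorem 4.2]{FJM} says that if $R$ admits master polynomials, as $\F_q[t]$ and $\F_q(t)$ do, then partition regularity, injective partition regularity, and injective multiplicative density regularity of homogeneous equations are all $\Pi_2^0$-complete. We reprove these results as Theorems \ref{Sigma} and \ref{Pi}.

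The only earlier proof that we know is the original one. It replaces each unknown of a Diophantine equation by an expression that takes all nonzero values on every large set. For partitions the expression is $(z_1-z_2)/z_3$, which is treated with Rado's theorem for integral domains \cite{BK}, ultrafilters, and monotilings. For density it is $(z_1-z_2)/(z_3-z_4)$, which is treated with Austin's multiple recurrence theorem \cite{Austin} and an intersectivity lemma. The upper bounds for density rest on the tiling theorem of Downarowicz, Huczek, and Zhang \cite{DHZ}. Neither expression can do the work of the other. The first omits values on some multiplicatively dense sets, and clearing the denominator of the second creates constant solutions.

We use the expression $(z_1-z_2)z_3/z_4$, which has neither defect. If $B$ has positive multiplicative density, then the pigeonhole principle shows that $B-B$ contains a dilate of every finite subset of $K^\times$. A second pigeonhole argument shows that a ratio of two elements of $B$ can cancel the unknown dilation. As a result, one reduction proves hardness for partitions and multiplicative density, with or without injectivity. Additive density needs only the first of the two steps, and the upper bounds follow from compactness and Fatou's lemma. Along the way we settle parts of Questions 5.6 and 5.7 of \cite{FJM}.

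The plan of the reduction, including master polynomials and the way a $\Pi_2^0$ set is encoded by them, comes from \cite{FJM}. The counting arguments also have precedents. For additive density in $\Z$, Lemma \ref{Differences} is a form of simultaneous Poincar\'e recurrence, which Fish \cite{Fish} applied to products of difference sets. Its case $n=2$ is a familiar step in sum-product theory \cite{BKT}. Additive structure in multiplicatively large sets was studied by Bergelson and Shapiro \cite{BS} and by Bergelson \cite{B05}. The proof of Lemma \ref{Values}(ii) is a multiplicative version of a standard argument with thick sets and sets of differences. Di Nasso and Luperi Baglini \cite{DL}, following Bergelson \cite{B86}, used the additive version to prove Rado's theorem for one equation over $\N$ without van der Waerden's theorem. Their result does not give injective solutions or solutions in dense sets, and both are needed here.

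Section 2 contains the counting lemmas and the hypotheses on $K$. Section 3 proves the compactness principle, and Section 4 proves the main theorems. We close with remarks and a question in Section 5.

\section{Preliminaries}
Throughout, $R$ is a countably infinite integral domain with field of fractions $K$, and $\N=\{1,2,\dots\}$.

\subsection{Upper Banach density}
Let $(S,\cdot)$ be a countably infinite cancellative commutative semigroup. A \textbf{F\o lner sequence} is a sequence of nonempty finite sets $F_n\subseteq S$ with $|xF_n\triangle F_n|=o(|F_n|)$ for each $x\in S$. Such sequences exist, and they satisfy $|F_n|\to\infty$. The \textbf{upper Banach density} of $B\subseteq S$ is
\[
d^*(B)=\sup_{(F_n)}\ \limsup_{n\to\infty}\frac{|B\cap F_n|}{|F_n|},
\]
the supremum being over all F\o lner sequences. It is subadditive and vanishes on finite sets. Hence deleting finitely many points does not change it, and every finite partition of $S$ has a cell of positive density. In $R$, we write $d^*$ for the density in $(R,+)$ and $d^*_\times$ for the density in $(R\setminus\{0\},\cdot)$. The next lemma is the easy half of a known description of $d^*$ (see \cite{BG}).

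\begin{lemma}\label{Averaging}
For every $B\subseteq S$ and every finite $F\subseteq S$ there is a $t\in S$ with $|tF\cap B|\ge d^*(B)|F|$.
\end{lemma}

\begin{proof}
For any F\o lner sequence $(F_n)$ we have
\[
\max_{t\in S}|tF\cap B|\ \ge\ \frac{1}{|F_n|}\sum_{t\in F_n}|tF\cap B|
=\sum_{x\in F}\frac{|xF_n\cap B|}{|F_n|}
=|F|\,\frac{|F_n\cap B|}{|F_n|}+o(1).\qedhere
\]
\end{proof}

\begin{corollary}\label{Ratios}
If $d^*_\times(B)>1/r$ and $a_1,\dots,a_r\in K^\times$ are distinct, then for some $i<j$ the quotient $a_j/a_i$ is a ratio of two elements of $B$.
\end{corollary}

\begin{proof}
After multiplying by a common denominator we may assume that the $a_i$ lie in $R$. By Lemma \ref{Averaging}, some dilate of $\{a_1,\dots,a_r\}$ has more than one element in $B$.
\end{proof}

\subsection{Density Ramsey theory}
The following two lemmas supply all of the solutions that we will need.

\begin{lemma}\label{Differences}
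Suppose that $d^*(B)>0$ or $d^*_\times(B)>0$, and let $s_1,\dots,s_n\in K^\times$. For infinitely many $\lambda\in K^\times$ there are $2n$ distinct elements $u_1,v_1,\dots,u_n,v_n\in B$ with $u_i-v_i=\lambda s_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the density in question. We may assume that the $s_i$ lie in $R$. Fix a nonempty finite set $X\subseteq R$. A sufficiently late term of a F\o lner sequence in $(R,+)$, translated so as to miss $0$, is a set $F\subseteq R\setminus\{0\}$ with
\[
\delta|F|\ge n\qquad\text{and}\qquad |F+s_iX|\le 2|F|\ \text{ for all } i.
\]
By Lemma \ref{Averaging} there is a translation or a dilation, which we write as $\tau(a)=ca+b$ with $c\ne0$, that sends at least $\delta|F|$ elements of $F$ into $B$. Among these elements choose disjoint sets $A_1,\dots,A_n$, each of size $\lfloor\delta|F|/n\rfloor\ge\delta|F|/(2n)$. By the pigeonhole principle, the map
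\[
X\times\prod_{i=1}^nA_i\longrightarrow\prod_{i=1}^n(F+s_iX),\qquad
(x,a_1,\dots,a_n)\longmapsto(a_1+s_1x,\dots,a_n+s_nx)
\]
has a fiber with at least $(\delta/(4n))^n|X|$ points. Different points $(x,a_1,\dots,a_n)$ and $(x',a_1',\dots,a_n')$ of this fiber have $x\ne x'$, and they satisfy
\[
\tau(a_i)-\tau(a_i')=c(x'-x)s_i\neq0\quad\text{for all } i.
\]
As the $A_i$ are disjoint, the $2n$ elements $\tau(a_i),\tau(a_i')$ of $B$ are distinct, so $\lambda=c(x'-x)$ has the required property. Fixing one point of the fiber and varying the other gives at least $(\delta/(4n))^n|X|-1$ values of $\lambda$, and $|X|$ is arbitrary.
\end{proof}

\begin{lemma}\label{Values}
Let $s\in K^\times$.
\begin{enumerate}[(i)]
\item If $d^*(B)>0$ or $d^*_\times(B)>0$, then $s=\dfrac{z_1-z_2}{z_3-z_4}$ for some distinct $z_1,z_2,z_3,z_4\in B$.
\item If $d^*_\times(B)>0$, then $s=\dfrac{(z_1-z_2)z_3}{z_4}$ for some distinct $z_1,z_2,z_3,z_4\in B$.
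\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{Differences} with $(s_1,s_2)=(s,1)$.

For (ii), fix $r$ with $d^*_\times(B)>1/r$. There are distinct $a_1,\dots,a_r\in K^\times$ such that
\[
sa_j/a_i\in B-B\quad\text{whenever } i<j.
\]
Indeed, start with $a_1=1$, and take for $a_j$ any unused $\lambda$ that Lemma \ref{Differences} provides for $s/a_1,\dots,s/a_{j-1}$. Fix one representation of each $sa_j/a_i$ as a difference, and delete from $B$ the finitely many elements involved. By Corollary \ref{Ratios}, what remains contains $z_3,z_4$ with $z_4/z_3=a_j/a_i\ne1$ for some $i<j$. If $z_1-z_2$ is the chosen representation of $sa_j/a_i$, then the four elements are distinct and $(z_1-z_2)z_3/z_4=s$.
\end{proof}

\subsection{Descriptive set theory and Hilbert's tenth problem}
A set is $\Sigma_1^0$ if it is computably enumerable, and it is $\Pi_2^0$ if it has the form $\{m\mid\forall n\ (m,n)\in U\}$ for a $\Sigma_1^0$ set $U$. For either class $\Gamma$, a set is \textbf{$\Gamma$-hard} if every set in $\Gamma$ is many-one reducible to it, and \textbf{$\Gamma$-complete} if it also belongs to $\Gamma$.\footnote{This is the stronger of the two notions in \cite{FJM}, where it is called $\Gamma$-universal.} A real number $\delta$ is \textbf{left-c.e.} if $\{q\in\Q\mid q<\delta\}$ is $\Sigma_1^0$. Every computable real is left-c.e.

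The domain $R$ is \textbf{computable} if it has been identified with $\N$ in a way that makes its operations computable. We write HTP$(K)$ for the set of polynomials over $R$ with a root in $K$. The first main theorem assumes that HTP$(K)$ is $\Sigma_1^0$-hard, which is what \cite{FJM} means by ``HTP$(K)$ is undecidable''. The second assumes a version with parameters. For $P\in R[y,x_1,\dots,x_k]$, put
\[
D(P)=\{b\in K^\times\mid P(b,x_1,\dots,x_k)\text{ has a root in }K^k\}.
\]

\begin{definition}\label{Master}
A computable domain $R$ \textbf{admits master polynomials} if the following holds for $G=(\Z,+)$ or for $G=(\Q^\times,\cdot)$. For every $\Sigma_1^0$ set $W\subseteq\N\times G$ there are a surjective homomorphism $g:K^\times\to G$, a computable map $f:\N\to R$, and a polynomial $M$ over $R$ such that the polynomials $P_m=M(f(m),y,x_1,\dots,x_k)$ satisfy
\[
D(P_m)=g^{-1}(W_m)\quad\text{for all }m\in\N,\qquad\text{where }W_m=\{h\in G\mid(m,h)\in W\}.
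\]
\end{definition}

The definition in \cite{FJM} also asks that $g$ be computable and that the roots can be taken in $K^\times$. We need neither condition. The next remark recalls the standard examples and plays no part in the proofs of the main theorems.

\begin{remark}\label{Examples}
(a) Let $K$ be a finite extension of $\F_p(t)$, and let $v:K^\times\to\Z$ be a surjective valuation. The valuation ring of $v$ is Diophantine over $K$ \cite{E05}, and so is the set of pairs $(x,x^{p^j})$ with $j\ge0$ \cite{P91,Videla,Shl,E03}. Multiplication of nonnegative integers is positive existentially definable from $0$, $1$, addition, and the relation $\exists j\ (b=p^ja)$ \cite{P87}. Since $\Sigma_1^0$ relations on $\Z$ are Diophantine over $\Z$ \cite{Davis}, their preimages under $v$ are therefore Diophantine over $K$ (compare \cite[Section 4]{CZ}). So every computable $R$ with field of fractions $K$ admits master polynomials: take $g=v$ and $f(m)=\pi^m$, where $\pi\in R\setminus\{0\}$ has $v(\pi)\ne0$.

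(b) If every $\Sigma_1^0$ subset of $\N\times\Q^\times$ is Diophantine over $\Q$, then $\Z$ admits master polynomials with $f(m)=m$ and $g(b)=b$. This is the form in which Hilbert's tenth problem for $\Q$ is used for the $\Pi_2^0$ results of \cite{FJM}. By \cite{Davis} it holds if $\Z$ is Diophantine over $\Q$, which is the main theorem of a recent preprint of Bhargava and Burungale \cite{BB}.
\end{remark}

\section{A compactness principle for density Ramsey theory}
Let $S$ be as in Section 2.1, and let $\mathcal A$ be a family of nonempty finite subsets of $S$ with $tA\in\mathcal A$ for all $A\in\mathcal A$ and $t\in S$. Call a set \textbf{free} if it contains no member of $\mathcal A$. If $B$ is free, then so is $t^{-1}B=\{x\in S\mid tx\in B\}$. For a nonempty finite $F\subseteq S$, let
\[
\alpha(F)=\max\{|B|/|F|\ \mid\ B\subseteq F\text{ is free}\}.
\]
The following is the part of \cite[Theorem 3.1]{FJM} that the main theorems require. Our proof combines the limiting measure of Furstenberg \cite{Furstenberg} with Bergelson's use of Fatou's lemma \cite{B85}.

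\begin{theorem}\label{Compactness}
Let $\delta\in(0,1]$. There is a free set $B$ with $d^*(B)\ge\delta$ if and only if $\alpha(F)\ge\delta$ for every nonempty finite $F\subseteq S$.
\end{theorem}

\begin{proof}
Given such a $B$ and any $F$, Lemma \ref{Averaging} yields a $t$ for which the free set $F\cap t^{-1}B$ has at least $\delta|F|$ elements.

Conversely, take a F\o lner sequence $(F_n)$ and free sets $B_n\subseteq F_n$ with $|B_n|\ge\delta|F_n|$. The free sets form a closed subset $\Omega$ of the compact metrizable space $\{0,1\}^S$. Let $\mu_n$ be the distribution on $\Omega$ of $t^{-1}B_n$ for $t$ chosen uniformly from $F_n$. For each $x\in S$,
\[
\mu_n\{B\mid x\in B\}=\frac{|xF_n\cap B_n|}{|F_n|}\ge\delta-o(1).
\]
The set $\{B\mid x\in B\}$ is clopen, so a weak$^*$ limit point $\mu$ of $(\mu_n)$ gives it measure at least $\delta$. By Fatou's lemma for uniformly bounded functions,
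\[
\int_\Omega\limsup_{n\to\infty}\frac{|B\cap F_n|}{|F_n|}\,d\mu(B)\ \ge\ \limsup_{n\to\infty}\int_\Omega\frac{|B\cap F_n|}{|F_n|}\,d\mu(B)\ \ge\ \delta.
\]
Hence the integrand on the left is at least $\delta$ for some $B\in\Omega$.
\end{proof}

\section{Reduction from Hilbert's tenth problem}
In this section $R$ is computable. A polynomial is given together with a nonempty list of variables, and a root is \textbf{injective} if its coordinates are distinct. We keep the notation of \cite{FJM}. Thus $H_R$ is the set of homogeneous polynomials over $R$, and $T_R$ is the set of polynomials that are unchanged when the same element of $R$ is added to every variable. For $\ell\in\N$ and $\delta\in(0,1]$, a polynomial $p$ belongs to
\begin{itemize}
\item $PR_R(\ell)$ if every partition of $R\setminus\{0\}$ into $\ell$ cells has a cell containing a root of $p$;
\item $MDR_R(\delta)$ if every $B\subseteq R\setminus\{0\}$ with $d^*_\times(B)\ge\delta$ contains a root of $p$;
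\item $ADR_R(\delta)$ if every $B\subseteq R$ with $d^*(B)\ge\delta$ contains a root of $p$.
\end{itemize}
The prefix $I$ means that the root must be injective. Omitting $\ell$ or $\delta$ means intersecting over all of its values. Since every finite partition has a cell of positive density,
\begin{equation}\label{Inclusions}
IMDR_R\subseteq IPR_R\subseteq PR_R\qquad\text{and}\qquad IMDR_R\subseteq MDR_R\subseteq PR_R.
\end{equation}

\begin{proposition}\label{Upper}
The sets $H_R$ and $T_R$ are computable. For $\ell\in\N$ and left-c.e.\ $\delta\in(0,1]$, the sets
\[
PR_R(\ell),\quad IPR_R(\ell),\quad MDR_R(\delta)\cap H_R,\quad IMDR_R(\delta)\cap H_R,\quad IADR_R(\delta)\cap T_R
\]
are $\Sigma_1^0$. The corresponding sets with $\ell$ and $\delta$ omitted are $\Pi_2^0$.
\end{proposition}

\begin{proof}
As $R$ is infinite, membership in $H_R$ or $T_R$ is a polynomial identity, which can be checked on coefficients. By compactness of $\{1,\dots,\ell\}^{R\setminus\{0\}}$, we have $p\in(I)PR_R(\ell)$ exactly when there is a finite $F\subseteq R\setminus\{0\}$ such that every partition of $F$ into $\ell$ cells has a cell containing an (injective) root. This is a $\Sigma_1^0$ condition.

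For the last three sets, let $\mathcal A$ consist of the coordinate sets of the (injective) roots of $p$ in the relevant semigroup. This family is invariant under dilations if $p\in H_R$, and under translations if $p\in T_R$. By Theorem \ref{Compactness}, membership is then equivalent to the existence of an $F$ with $\alpha(F)<\delta$. The rational number $\alpha(F)$ is computable from $p$ and $F$, so this too is a $\Sigma_1^0$ condition. Finally, all of these conditions are uniform in $\ell$ when $\delta=1/\ell$, and quantifying over $\ell$ gives the last assertion.
\end{proof}

We now describe the substitution. Let $P\in R[y,x_1,\dots,x_k]$. Every element of $K$ is a sum of two nonzero elements. So after replacing each $x_i$ by a sum of two new variables, which does not change $D(P)$, we may assume that $P(b,x_1,\dots,x_k)$ has a root in $(K^\times)^k$ for each $b\in D(P)$. Let $e$ bound the total degree of $P$. In the variables $y_1,y_2$ and $z_{i1},\dots,z_{i4}$ for $1\le i\le k$, define
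\begin{align*}
P^\times&=\Big(y_2\prod_{i=1}^kz_{i4}\Big)^e\,
P\bigg(\frac{y_1}{y_2},\Big(\frac{(z_{i1}-z_{i2})z_{i3}}{z_{i4}\,y_2}\Big)_{i=1}^k\bigg),\\
P^+&=\Big(\prod_{i=1}^k(z_{i3}-z_{i4})\Big)^e\,
P\bigg(y_1-y_2,\Big(\frac{z_{i1}-z_{i2}}{z_{i3}-z_{i4}}\Big)_{i=1}^k\bigg).
\end{align*}
Both are polynomials over $R$ that can be computed from $P$. We have $P^\times\in H_R$ because each substituted fraction is homogeneous of degree $0$, and $P^+\in T_R$ because only differences of variables occur.

\begin{lemma}\label{Substitution}
Let $P$ be as above.
\begin{enumerate}[(i)]
\item Every root of $P^\times$ in $R\setminus\{0\}$ has $y_1/y_2\in D(P)$. If $d^*_\times(B)>0$, then any distinct $y_1,y_2\in B$ with $y_1/y_2\in D(P)$ extend to an injective root of $P^\times$ in $B$.
\item Every injective root of $P^+$ has $y_1-y_2\in D(P)$. If $d^*(B)>0$ or $d^*_\times(B)>0$, then any $y_1,y_2\in B$ with $y_1-y_2\in D(P)$ extend to an injective root of $P^+$ in $B$.
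\end{enumerate}
\end{lemma}

\begin{proof}
In each part, the first claim holds because the cleared denominator is nonzero at the root. For the second claim of (i), choose $s_1,\dots,s_k\in K^\times$ with $P(y_1/y_2,s_1,\dots,s_k)=0$. For $i=1,\dots,k$ in turn, delete from $B$ all elements used so far, including $y_1$ and $y_2$, and obtain $z_{i1},\dots,z_{i4}$ from Lemma \ref{Values}(ii) with $s=s_iy_2$. For (ii), choose the $s_i$ with $P(y_1-y_2,s_1,\dots,s_k)=0$ and use Lemma \ref{Values}(i) with $s=s_i$ in the same way.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{FJM}}]\label{Sigma}
Suppose that HTP$(K)$ is $\Sigma_1^0$-hard. Let $\ell\in\N$ and $\delta\in(0,1]$.
\begin{enumerate}[(i)]
\item $IADR_R(\delta)\cap T_R$ is $\Sigma_1^0$-hard, and is $\Sigma_1^0$-complete if $\delta$ is left-c.e.
\item The same holds for $IMDR_R(\delta)\cap H_R$ and $MDR_R(\delta)\cap H_R$.
\item $PR_R(\ell)$, $IPR_R(\ell)$, and their intersections with $H_R$ are $\Sigma_1^0$-complete.
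\item $PR_R$, $IPR_R$, and their intersections with $H_R$ are $\Sigma_1^0$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Upper} it is enough to reduce HTP$(K)$ to each set. Regard $P\in R[x_1,\dots,x_k]$ as a polynomial in which $y$ does not occur. If $P$ has a root in $K$, then $D(P)=K^\times$, and Lemma \ref{Substitution} gives $P^+\in IADR_R\cap T_R$ and $P^\times\in IMDR_R\cap H_R$. If not, then $D(P)=\emptyset$, so $P^+$ has no injective root and $P^\times$ has no root in $R\setminus\{0\}$. Thus $P\mapsto P^+$ is a reduction to the set in (i), and by \eqref{Inclusions} the map $P\mapsto P^\times$ is a reduction to all of the others.
\end{proof}

The reductions themselves use no hypothesis on $K$. In particular, $PR_\Z\cap H_\Z$ is undecidable if HTP$(\Q)$ is undecidable in the ordinary sense.

\begin{remark}
Apart from the addition of $MDR_R$, our statement differs from the printed \cite[Theorem 4.1]{FJM} in two ways. First, $H_R$ and $T_R$ are interchanged in parts (i) and (ii) there. We have followed the proof given there and \cite[Proposition 4.1]{FJM}. Hardness holds for either pairing, since the polynomial $P^+$ above is also homogeneous, and lies in $IMDR_R$ when $P$ has a root.

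Second, the upper bound in \cite{FJM} tacitly assumes that rationals can be compared with $\delta$ effectively. Our assumption is weaker, and it cannot be removed. For $1\le k<n$, let
\[
p=\sum_{i=1}^k\prod_{j=1}^{n-1}(x_i-x_0-j)^2\in T_\Z.
\]
A set contains no injective root of $p$ exactly when it has at most $k$ points among any $n$ consecutive integers. The largest density of such a set is $k/n$, so $p\in IADR_\Z(\delta)$ if and only if $k/n<\delta$. Hence $IADR_\Z(\delta)\cap T_\Z$ is $\Sigma_1^0$ only if $\delta$ is left-c.e.
\end{remark}

\begin{theorem}[{cf.\ \cite[Theorem 4.2]{FJM}}]\label{Pi}
If $R$ admits master polynomials, then every set $\mathcal X$ with
\[
IMDR_R\cap H_R\subseteq\mathcal X\subseteq PR_R
\]
is $\Pi_2^0$-hard. In particular, the following sets are $\Pi_2^0$-complete:
\[
IMDR_R\cap H_R,\quad MDR_R\cap H_R,\quad PR_R,\quad PR_R\cap H_R,\quad IPR_R,\quad IPR_R\cap H_R.
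\]
\end{theorem}

\begin{proof}
The second assertion follows from the first by \eqref{Inclusions} and Proposition \ref{Upper}. Let $A=\{m\mid\forall n\ (m,n)\in U\}$, where $U$ is $\Sigma_1^0$. Write the group $G$ of Definition \ref{Master} multiplicatively, and let $h_1,h_2,\dots$ be a computable enumeration of $G\setminus\{1_G\}$. The set
\[
W=\{(m,h_n)\mid(m,j)\in U\text{ for all }j\le n\}
\]
is $\Sigma_1^0$. Its section $W_m$ equals $G\setminus\{1_G\}$ if $m\in A$, and is a finite subset of $G\setminus\{1_G\}$ otherwise. Take $g$ and $P_m$ from Definition \ref{Master}, so that $D(P_m)=g^{-1}(W_m)$. We claim that the computable map $m\mapsto P_m^\times$ reduces $A$ to $\mathcal X$.

Suppose that $m\in A$, and let $d^*_\times(B)>1/r$ for some $r\in\N$. As $G$ is infinite and $g$ is onto, there are $a_1,\dots,a_r\in K^\times$ with distinct images under $g$. Corollary \ref{Ratios} then gives $y_1,y_2\in B$ with $g(y_1/y_2)\ne1_G$. Thus $y_1\neq y_2$ and $y_1/y_2\in D(P_m)$, and by Lemma \ref{Substitution}(i) the set $B$ contains an injective root of $P_m^\times$. Hence $P_m^\times\in IMDR_R\cap H_R$.

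Suppose that $m\notin A$. Join $h,h'\in G$ by an edge when $h/h'$ or $h'/h$ lies in $W_m$. This countable graph has no loops and has degree at most $2|W_m|$, so the greedy algorithm colors it properly with $2|W_m|+1$ colors. Give each $y\in R\setminus\{0\}$ the color of $g(y)$. If $y_1$ and $y_2$ have the same color, then $g(y_1/y_2)\notin W_m$. By Lemma \ref{Substitution}(i), no color class contains a root of $P_m^\times$. Hence $P_m^\times\notin PR_R$.
\end{proof}

This completes the proof of the main theorems. The same polynomials $P_m$ also treat additive density. The next result recovers \cite[Theorem 4.3(i)]{FJM}. For function fields in one variable, it strengthens part (ii) of that theorem and answers \cite[Question 5.7(ii)(c)]{FJM}.

\begin{theorem}\label{Additive}
Suppose that $K$ is a finite extension of $\F_p(t)$, or that $R=\Z$ and the hypothesis of Remark \ref{Examples}(b) holds. Then $IADR_R\cap T_R$ is $\Pi_2^0$-complete and $IADR_R$ is $\Pi_2^0$-hard.
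\end{theorem}

\begin{proof}
Keep $A$, $W$, and $P_m$ from the last proof, with $g$ as in Remark \ref{Examples}. By Proposition \ref{Upper} it is enough to show that $m\in A$ if and only if $P_m^+\in IADR_R$.

Let $m\in A$ and $d^*(B)>0$. Apply Lemma \ref{Differences} to any $s_1,s_2$ with $g(s_1)\ne g(s_2)$. One of the differences $\lambda s_1,\lambda s_2$ lies outside the kernel of $g$, and so in $D(P_m)$. By Lemma \ref{Substitution}(ii), $B$ contains an injective root of $P_m^+$.

Let $m\notin A$. It suffices to find a subgroup of finite index in $(R,+)$ that misses $g^{-1}(W_m)$. Such a subgroup has positive density, and by Lemma \ref{Substitution}(ii) it contains no injective root of $P_m^+$. Choose $N\in\N$ with $W_m\subseteq(-N,N)$. For $R=\Z$, take $N\Z$. For a function field, let $V_j=\{0\}\cup\{x\in K^\times\mid v(x)\ge j\}$, and let $L$ be an $\F_p$-linear complement of $V_{-N}$ in $K$. The residue field is finite, so $V_{-N}/V_N$ is finite. Thus $L+V_N$ has finite index in $K$ and meets $V_{-N}$ only in $V_N$, and we take $(L+V_N)\cap R$.
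\end{proof}

\section{Questions and discussion}
Lemma \ref{Values}(ii) is false for the shorter expression $(z_1-z_2)/z_3$. Erd\H{o}s \cite{Erdos} showed that every finite set of nonzero integers has a sum-free subset containing at least a third of its elements. Theorem \ref{Compactness} therefore gives a sum-free set $B\subseteq\Z\setminus\{0\}$ with $d^*_\times(B)\ge1/3$, and on this set $(z_1-z_2)/z_3$ never equals $1$.

The expression $(z_1-z_2)z_3/z_4$ works on all multiplicatively dense sets and still has a monomial denominator. For this reason Theorems \ref{Sigma} and \ref{Pi} also cover $MDR_R(\delta)\cap H_R$ and $MDR_R\cap H_R$, two of the sets whose complexity is asked for in \cite[Question 5.6]{FJM}. The denominators in $P^+$ can vanish at roots that are not injective, so our argument leaves open the additive counterpart.

\begin{question}[{cf.\ \cite[Question 5.6]{FJM}}]
Is $ADR_R\cap T_R$ $\Pi_2^0$-complete for every domain $R$ covered by Theorem \ref{Additive}?
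\end{question}

\begin{thebibliography}{99}
\small
\bibitem{Austin} T.~Austin. Non-conventional ergodic averages for several commuting actions of amenable groups. \emph{J. Anal. Math.} 130 (2016).
\bibitem{B85} V.~Bergelson. Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$. \emph{J. London Math. Soc. (2)} 31 (1985).
\bibitem{B86} V.~Bergelson. A density statement generalizing Schur's theorem. \emph{J. Combin. Theory Ser. A} 43 (1986).
\bibitem{B05} V.~Bergelson. Multiplicatively large sets and ergodic Ramsey theory. \emph{Israel J. Math.} 148 (2005).
\bibitem{BG} V.~Bergelson and D.~Glasscock. On the interplay between additive and multiplicative largeness and its combinatorial applications. \emph{J. Combin. Theory Ser. A} 172 (2020). arXiv:1610.09771.
\bibitem{BS} V.~Bergelson and D.~B. Shapiro. Multiplicative subgroups of finite index in a ring. \emph{Proc. Amer. Math. Soc.} 116 (1992).
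\bibitem{BB} M.~Bhargava and A.~Burungale. A Diophantine definition of $\Z$ in $\Q$. arXiv:2611.16130, 2026.
\bibitem{BKT} J.~Bourgain, N.~Katz, and T.~Tao. A sum-product estimate in finite fields, and applications. \emph{Geom. Funct. Anal.} 14 (2004).
\bibitem{BK} J.~Byszewski and E.~Krawczyk. Rado's theorem for rings and modules. \emph{J. Combin. Theory Ser. A} 180 (2021).
\bibitem{CZ} G.~Cornelissen and K.~Zahidi. Topology of Diophantine sets: remarks on Mazur's conjectures. \emph{Contemp. Math.} 270 (2000). arXiv:math/0006140.
\bibitem{Davis} M.~Davis. Hilbert's tenth problem is unsolvable. \emph{Amer. Math. Monthly} 80 (1973).
\bibitem{DL} M.~Di Nasso and L.~Luperi Baglini. A van der Waerden-free proof of Rado's theorem. arXiv:2511.14660, 2025.
\bibitem{DHZ} T.~Downarowicz, D.~Huczek, and G.~Zhang. Tilings of amenable groups. \emph{J. Reine Angew. Math.} 747 (2019).
\bibitem{E03} K.~Eisentr\"ager. Hilbert's tenth problem for algebraic function fields of characteristic 2. \emph{Pacific J. Math.} 210 (2003).
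\bibitem{E05} K.~Eisentr\"ager. Integrality at a prime for global fields and the perfect closure of global fields of characteristic $p>2$. \emph{J. Number Theory} 114 (2005).
\bibitem{Erdos} P.~Erd\H{o}s. Extremal problems in number theory. \emph{Proc. Sympos. Pure Math.} 8 (1965).
\bibitem{FJM} S.~Farhangi, S.~Jackson, and B.~Mance. Undecidability in the Ramsey theory of polynomial equations and Hilbert's tenth problem. arXiv:2412.14917, 2024.
\bibitem{Fish} A.~Fish. On product of difference sets for sets of positive density. \emph{Proc. Amer. Math. Soc.} 146 (2018). arXiv:1702.02544.
\bibitem{Furstenberg} H.~Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Anal. Math.} 31 (1977).
\bibitem{P87} T.~Pheidas. An undecidability result for power series rings of positive characteristic, I and II. \emph{Proc. Amer. Math. Soc.} 99 and 100 (1987).
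\bibitem{P91} T.~Pheidas. Hilbert's tenth problem for fields of rational functions over finite fields. \emph{Invent. Math.} 103 (1991).
\bibitem{Rado} R.~Rado. Studien zur Kombinatorik. \emph{Math. Z.} 36 (1933).
\bibitem{Schur} I.~Schur. \"Uber die Kongruenz $x^m+y^m\equiv z^m\pmod p$. \emph{Jahresber. Deutsch. Math.-Verein.} 25 (1916).
\bibitem{Shl} A.~Shlapentokh. Diophantine undecidability over algebraic function fields over finite fields of constants. \emph{J. Number Theory} 58 (1996).
\bibitem{Videla} C.~R. Videla. Hilbert's tenth problem for rational function fields in characteristic 2. \emph{Proc. Amer. Math. Soc.} 120 (1994).
\end{thebibliography}
\end{document}
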